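\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bOh}{\mathbf{0}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\gen}{\textnormal{gen}}
\DeclareMathOperator{\supp}{supp}
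\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\genus}{genus}

\title[Generic mean curvature flow by countability]{Generic mean curvature flow in $\RR^3$ by a countability argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chodosh--Choi--Schulze that the mean curvature flow of a generic closed surface in $\RR^3$ has only spherical and cylindrical singularities until multiplicity occurs. Genericity comes from a single blow-up, together with the fact that an uncountable separable metric space has a non-isolated point.
\end{abstract}

\maketitle

\section{Introduction}

A family of surfaces $M(t)\subset\RR^3$ is a mean curvature flow when its normal velocity equals its mean curvature vector:
\begin{equation}\label{eq:mcf}
\left(\tfrac{\partial}{\partial t}\bx\right)^\perp=\bH_{M(t)}(\bx).
\end{equation}
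Every closed surface develops singularities under \eqref{eq:mcf}. By Huisken's monotonicity formula \cite{Hui90,Ilm95}, the blow-ups at a singular point, called \emph{tangent flows}, shrink homothetically. Many shapes are possible, but Huisken conjectured that only round spheres and cylinders survive a generic perturbation of the initial surface \cite[\#8]{Ilm03}. Chodosh--Choi--Schulze \cite{CCS23} proved this up to the first appearance of a tangent flow with multiplicity.

This note gives a short proof of their theorem, in the following form (Theorem \ref{theo:main} is the precise statement):
\begin{quote}
\emph{Let $M\subset\RR^3$ be a closed embedded surface. For all but countably many small $s$, the flow of the parallel surface at signed distance $s$ from $M$ has only spherical and cylindrical singularities, until it reaches a point where every tangent flow has multiplicity at least two.}
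\end{quote}

\begin{remark}
Bamler--Kleiner have shown that multiplicity does not occur at the first non-generic time \cite[Theorem 1.2 and Lemma 7.8]{BK23}. Combined with their theorem, the statement above gives Huisken's conjecture in full. We do not use their theorem.
\end{remark}

\subsection{Generic initial data and countability}
After discarding countably many values of $s$, the flows of the parallel surfaces are supported exactly on the level sets of one continuous function on spacetime. Call a point on one of these flows \emph{exceptional} if every tangent flow there is a smooth multiplicity one shrinker other than a plane, sphere or cylinder. The main step is Theorem \ref{theo:countable}:
\begin{quote}
\emph{All of these flows together have only countably many exceptional points.}
\end{quote}
This holds for all time, and its proof involves no bound on the genus and no smallness of the entropy. A countable set meets only countably many level sets, so there is no perturbation to construct and nothing to iterate.

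\subsection{Related work}
Colding--Minicozzi \cite{CM12a} showed that spheres and cylinders are the only linearly stable singularity models. The proof in \cite{CCS23} builds on work of Chodosh--Choi--Mantoulidis--Schulze \cite{CCMS24a}. It constructs and classifies the ancient flows on one side of a shrinker, shows that they lose genus, and then perturbs the initial surface repeatedly.

The work closest to this note, and the shortest earlier proof that we know, is \cite{CCMS24c}. There Chodosh--Choi--Mantoulidis--Schulze deduce Huisken's conjecture from \cite{BK23} by the density drop method of \cite{CCMS24b,CMS23}. A compactness argument over shrinkers and ancient flows shows that the density falls by a definite amount, depending on genus and entropy, on one side of a non-generic shrinker. A blow-up transfers this to a family of flows, and the points at the first non-generic times are then sorted by density. These arguments need to know that limits of non-generic shrinkers, and of non-generic points, are non-generic. That comes from the entropy gap of Bernstein--Wang \cite{BW17}, which rests on Brendle's classification of genus zero shrinkers \cite{Bre16}. (For limits of shrinkers, the rigidity of cylinders \cite{CIM15} would also serve.) Both \cite{CCS23} and \cite{CCMS24c} use the mean convex neighborhood theorem \cite{CHH22} to control the genus.

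We keep the blow-up and remove the steps before and after it. Our limit point is chosen \emph{inside} the exceptional set, so we need neither a definite drop in density nor any closedness property of that set. None of \cite{BK23,BW17,Bre16,CIM15,CHH22} is used. Bounds on the genus and compactness of shrinkers enter only at the end, to describe the tangent flows when multiplicity occurs. The earlier arguments do give further information that ours does not: genus drop in \cite{CCS23}, and finiteness in place of countability in \cite{CCMS24c}. For recent work on perturbing the cylindrical singularities themselves, see \cite{Sze26,DHS26}.

\begin{remark}
Several ingredients are borrowed. Lemma \ref{lemm:one-sided} is \cite[Proposition 2.2]{CCMS24b} combined with \cite[Proposition 3.5]{CCMS24c}, and rescaling by the distance between two singular points is also from those papers. Lemma \ref{lemm:multiplicity} follows an idea of Bernstein--Wang \cite{BW15}, used in \cite[Appendix H]{CCS23}. We prove both lemmas. Counting points by showing that they cannot accumulate with converging densities is familiar from the lowest stratum in the Almgren--White stratification \cite{Whi97}, and Figalli--Ros-Oton--Serra \cite{FRS20} use such arguments for monotone families of obstacle problems. What is new here is that this kind of count can replace both the genus drop and the uniform density drop.
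\end{remark}

\subsection{Outline of the proof}
To each exceptional point we attach countably many numbers: its coordinates, its density, and its density ratios at a sequence of scales. If there were uncountably many exceptional points, we could find exceptional points $X_j\to X$ along which all these numbers converge. Rescale by the distance from $X_j$ to $X$. The flow through $X$ converges to a shrinking flow $\sqrt{-t}\,\Sigma$. By monotonicity, the flows through $X_j$ converge to a shrinking flow with a different center, and this flow lies on one side of $\sqrt{-t}\,\Sigma$. That forces the mean curvature of $\Sigma$ to have a sign. So $\Sigma$ is a plane, sphere or cylinder, which is impossible since $X$ is exceptional.

\subsection{Organization of the paper}
Section \ref{sec:prelim} recalls basic facts about weak flows. Section \ref{sec:shrinkers} treats shrinking flows on one side of a shrinker. Section \ref{sec:countable} counts the exceptional points, and Section \ref{sec:main} deduces the main theorem.

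\section{Preliminaries}\label{sec:prelim}

\subsection{Spacetime and the level set flow}\label{subsec:lsf}
For $X=(\bx,t)\in\RR^3\times\RR$ we write $\ft(X)=t$, $|X|=(|\bx|^2+|t|)^{1/2}$ and $\cF_\lambda X=(\lambda\bx,\lambda^2t)$. The spacetime origin is $O$.

Suppose that $u_0:\RR^3\to\RR$ is continuous and equals a constant $\delta$ outside a compact set. By \cite{CGG91,ES91}, it extends to a continuous function $u$ on $\RR^3\times[0,\infty)$ with the following property. For each $s<\delta$, the sets $\{u=s\}$ and $\{u\le s\}$ are compact, and they are the spacetime tracks of the level set flows of $\{u_0=s\}$ and $\{u_0\le s\}$.

\subsection{Brakke flows and density}
By a \emph{flow} we mean a two-dimensional integral Brakke flow $\cM=(\cM(t))_t$ in $\RR^3$ with bounded area ratios \cite{Bra78,Ilm94}. Its spacetime support is $\supp\cM$. We consider only points after the initial time. Such a point of $\supp\cM$ is \emph{regular} if $\cM$ is a smooth embedded multiplicity one flow in a spacetime neighborhood of it, and otherwise it belongs to $\sing\cM$. Set
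\[
\Theta_\cM((\bx_0,t_0),r)=\frac{1}{4\pi r^2}\int e^{-\frac{|\bx-\bx_0|^2}{4r^2}}\,d\cM(t_0-r^2).
\]
By the monotonicity formula \cite[Lemma 7]{Ilm95}, this is non-decreasing in $r$, and the area ratios of a flow are bounded in terms of the initial ones. The \emph{density} $\Theta_\cM(X)=\lim_{r\to0}\Theta_\cM(X,r)$ is upper semicontinuous and is at least $1$ on $\supp\cM$. A flow is \emph{unit-regular} if all points of density $1$ are regular. It is \emph{cyclic} if almost every time slice has zero boundary mod $2$ \cite{Whi09}.

A varifold $V$ is \emph{$F$-stationary} if it is stationary for $F(V)=\frac1{4\pi}\int e^{-|\bx|^2/4}\,d\|V\|$, that is, for the metric $e^{-|\bx|^2/4}g_{\RR^3}$. We use four standard facts.

\begin{enumerate}
\item[(B1)] \emph{Compactness} \cite[\S7]{Ilm94}. A sequence of flows with uniformly bounded area ratios has a subsequence that converges to a flow, as measures at every time. The ratios $\Theta(X,r)$ then converge, and the supports converge locally in the Hausdorff sense.
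\item[(B2)] \emph{Equality in the monotonicity formula} \cite[proof of Lemma 8]{Ilm95}. If $\cM$ is ancient and $\Theta_\cM(O,r)=\theta$ for all $r>0$, then $\cM(t)=\sqrt{-t}\,V$ for $t<0$, where $V$ is an $F$-stationary integral varifold with $F(V)=\theta$.
\item[(B3)] \emph{Local regularity} \cite{Bra78,Whi05}, \cite[\S4]{ScW20}. If unit-regular flows converge to a flow that is smooth with multiplicity one in an open subset of spacetime, then the convergence there is locally smooth, with one sheet.
\item[(B4)] \emph{Existence} \cite[Theorem B.6]{HW20}. Let $K\subset\RR^3$ be a compact region with smooth boundary. There is a flow starting from $\cH^2\lfloor\partial K$ whose support is the boundary, in $\RR^3\times[0,\infty)$, of the track of the level set flow of $K$. It is a limit of flows given by elliptic regularization, so it is cyclic and unit-regular \cite{Whi09,ScW20}.
\end{enumerate}

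A \emph{tangent flow} to $\cM$ at $X$ is a limit of $\cF_{1/r_j}(\cM-X)$ with $r_j\to0$. By (B2), it equals $\sqrt{-t}\,V$ for $t<0$, where $F(V)=\Theta_\cM(X)$. We refer to $V$ itself as the tangent flow.

\section{Self-shrinkers}\label{sec:shrinkers}

\subsection{Conventions and known results}
Let $\cS$ be the set of non-empty smooth properly embedded surfaces $\Sigma\subset\RR^3$, without boundary and with bounded area ratios, that satisfy $\bH+\frac12\bx^\perp=0$. Given a unit normal $\nu$ we write $\bH=H\nu$, so that $H=-\frac12\bx\cdot\nu$. We write $k\Sigma$ for $\Sigma$ with multiplicity $k$, and identify $\Sigma$ with $1\Sigma$.

Call $\Sigma\in\cS$ \emph{standard} if it is a plane, the sphere $\SS^2(2)$, or a rotation of $\SS^1(\sqrt2)\times\RR$. The corresponding values of $F$ are $1$, $4/e$ and $\sqrt{2\pi/e}$. All are less than $2$.

\begin{theorem}[Mean convex shrinkers; {\cite{Hui90}, \cite[Theorem 10.1]{CM12a}}]\label{theo:mean-convex}
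If $H$ does not change sign on $\Sigma\in\cS$, then $\Sigma$ is standard.
\end{theorem}

\begin{theorem}[Frankel property; {\cite[Corollary C.4]{CCMS24a}}]\label{theo:frankel}
Any two non-zero $F$-stationary integral varifolds with bounded area ratios have intersecting supports.
\end{theorem}

The latter is a direct consequence of Ilmanen's localized avoidance principle, since both shrinking flows reach $O$. It shows that every $\Sigma\in\cS$ is connected, so $\RR^3\setminus\Sigma$ has exactly two components.

\subsection{Shrinking flows on one side of a shrinker}

\begin{lemma}[Two centers]\label{lemm:one-sided}
Let $\Sigma\in\cS$, let $\Omega$ be a component of $\RR^3\setminus\Sigma$, and let $V\ne0$ be an $F$-stationary integral varifold with bounded area ratios. Suppose that for some $(\by,\tau)\neq O$,
\begin{equation}\label{eq:one-sided}
\by+\sqrt{\tau-t}\,\supp V\subset\sqrt{-t}\;\overline\Omega\qquad\text{for all }t<\min\{0,\tau\}.
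\end{equation}
Then $\Sigma$ is standard.
\end{lemma}

\begin{proof}
Taking $t=-a^{-2}$ gives $a\by+\sqrt{1+a^2\tau}\,\supp V\subset\overline\Omega$ for small $a>0$. Letting $a\to0$, we get $\supp V\subset\overline\Omega$. By Theorem \ref{theo:frankel}, $\supp V$ touches $\Sigma$. If the support of a stationary varifold touches a connected minimal hypersurface from one side, then it contains that hypersurface \cite{SoW89}. Hence $\Sigma\subset\supp V$, and so
\begin{equation}\label{eq:move}
a\by+\sqrt{1+a^2\tau}\;\bx\in\overline\Omega\qquad\text{for all }\bx\in\Sigma\text{ and all small }a\ge0.
\end{equation}
Let $\nu$ point into $\Omega$. By Theorem \ref{theo:mean-convex}, it suffices to show that $H$ does not change sign.

Suppose first that $\by=\bOh$, so that $\tau\ne0$. Differentiating \eqref{eq:move} with respect to $a^2$ at $0$ gives $\tau\,\bx\cdot\nu\ge0$. Thus $\tau H\le0$.

Suppose now that $\by\ne\bOh$. Differentiating \eqref{eq:move} with respect to $a$ at $0$ gives $w:=\by\cdot\nu\ge0$. The operator $\cL=\Delta_\Sigma-\frac12\bx\cdot\nabla_\Sigma$ is symmetric for the Gaussian weight. The shrinker equation gives $\cL|\bx|^2=4-|\bx|^2$, and also $\cL w=-|A|^2w$ \cite[Theorem 5.2]{CM12a}. Let $\phi_R=\eta(|\bx|^2/R^2)$, where $\eta\geq 0$ is a smooth cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $R\ge1$, the functions $\cL\phi_R$ are uniformly bounded and vanish on $B_R(\bOh)$. Therefore
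\[
\int_\Sigma\phi_R\,|A|^2w\,e^{-|\bx|^2/4}=-\int_\Sigma w\,(\cL\phi_R)\,e^{-|\bx|^2/4}\to0\qquad\text{as }R\to\infty,
\]
and so $|A|^2w\equiv0$. Since $|\nabla w|\le|\by||A|$, this gives $\nabla(w^2)\equiv0$, so $w$ is constant. If $w>0$, then $A\equiv0$. If $w=0$, then $\Sigma=\gamma\times\RR\by$ for a connected curve $\gamma\subset\by^\perp$. Differentiating $H=-\frac12\bx\cdot\nu$ with respect to arclength on $\gamma$ gives $H'=\frac12(\gamma\cdot\gamma')H$. So $H$ vanishes either identically or nowhere.
\end{proof}

\section{Countability of the exceptional set}\label{sec:countable}

\subsection{Setup and statement}\label{subsec:setup}
Fix a closed embedded surface $M\subset\RR^3$. Let $d$ be the signed distance to $M$, negative inside the compact region that $M$ bounds. Choose $\delta>0$ so small that the parallel surfaces $M_s=\{d=s\}$, $|s|\le\delta$, form a smooth family. Thus $M_s$ is the normal graph over $M$ of the constant $s$. Let $u$ be the function from Section \ref{subsec:lsf} with $u_0=\min\{d,\delta\}$, and set
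\[
I=\{s\in(-\delta,\delta): s\text{ is not a local maximum or local minimum value of }u\}.
\]
Every local extreme value is the supremum or infimum of $u$ over a member of a fixed countable base of open sets. Hence $(-\delta,\delta)\setminus I$ is countable. For $s\in I$,
\begin{equation}\label{eq:both-signs}
u-s\text{ takes both signs in every neighborhood of each of its zeros.}
\end{equation}
In particular $\partial\{u\le s\}=\{u=s\}$. By (B4), for each $s\in I$ we can fix a cyclic unit-regular flow $\cM_s$ with
\begin{equation}\label{eq:support}
\cM_s(0)=\cH^2\lfloor M_s,\qquad\supp\cM_s=\{u=s\}.
\end{equation}
The area ratios of these flows are bounded independently of $s$.

If $\ft(X)>0$ and $u(X)\in I$, then $X$ lies on exactly one of these flows, namely $\cM_{u(X)}$. We write $\Theta(X,r)$ and $\Theta(X)$ for the density ratios and the density of that flow at $X$.

\begin{definition}[Exceptional points]
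Let $\cE$ be the set of points $X$ with $\ft(X)>0$ and $u(X)\in I$ such that every tangent flow to $\cM_{u(X)}$ at $X$ is a non-standard element of $\cS$, with multiplicity one.
\end{definition}

\begin{theorem}[Countability]\label{theo:countable}
The set $\cE$ is countable.
\end{theorem}

\subsection{The proof of Theorem \ref{theo:countable}}
Suppose that $\cE$ is uncountable.

\smallskip\noindent\emph{Step 1: Choosing the points.}
Put $\Theta_m(X)=\Theta(X,\sqrt{\ft(X)}/m)$ for $m\geq1$, and consider the injective map
\[
\cE\to\RR^\NN,\qquad X\mapsto\big(X,\Theta(X),\Theta_1(X),\Theta_2(X),\dots\big).
\]
The product $\RR^\NN$ is separable and metrizable, so any subset of it has only countably many isolated points. The image of $\cE$ therefore has a point that is not isolated. That is, there are $X\in\cE$ and $X_j\in\cE\setminus\{X\}$ with
\begin{equation}\label{eq:converge}
X_j\to X,\qquad\Theta(X_j)\to\Theta(X),\qquad\Theta_m(X_j)\to\Theta_m(X)\quad\text{for every }m.
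\end{equation}
Let $s=u(X)$, $s_j=u(X_j)$ and $r_j=|X_j-X|$. After passing to a subsequence,
\begin{align*}
Y_j&:=\cF_{1/r_j}(X_j-X)\to Y=(\by,\tau),\qquad |Y|=1,\\
\tilde\cM_j&:=\cF_{1/r_j}(\cM_s-X)\rightharpoonup\tilde\cM,\\
\check\cM_j&:=\cF_{1/r_j}(\cM_{s_j}-X_j)\rightharpoonup\check\cM.
\end{align*}
Since $X\in\cE$, there is a non-standard $\Sigma\in\cS$ with $\tilde\cM(t)=\cH^2\lfloor\sqrt{-t}\,\Sigma$ for $t<0$. We can also arrange that either $s_j\ge s$ for all $j$, or $s_j\le s$ for all $j$. We treat the first case. For the second, reverse the sign of $u_j$ in Step 3.

\smallskip\noindent\emph{Step 2: The flow $\check\cM$ is self-similar.}
Fix $\rho>0$ and $m\geq1$. For large $j$, monotonicity gives
\[
\Theta(X_j)\le\Theta(X_j,\rho r_j)\le\Theta_m(X_j).
\]
The middle term equals $\Theta_{\check\cM_j}(O,\rho)$. By \eqref{eq:converge} and (B1),
\[
\Theta(X)\le\Theta_{\check\cM}(O,\rho)\le\Theta_m(X).
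\]
Letting $m\to\infty$, we find that $\Theta_{\check\cM}(O,\rho)=\Theta(X)\ge1$ for every $\rho$. By (B2), there is an $F$-stationary integral varifold $V\ne0$ with $\check\cM(t)=\sqrt{-t}\,V$ for $t<0$.

\smallskip\noindent\emph{Step 3: The flow $Y+\check\cM$ lies on one side of $\tilde\cM$.}
Let $\Omega_1,\Omega_2$ be the components of $\RR^3\setminus\Sigma$. The spacetime track $\Gamma$ of $\sqrt{-t}\,\Sigma$ divides $\{t<0\}$ into the two connected open sets
\[
W_i=\{(\bx,t):t<0,\ \bx\in\sqrt{-t}\,\Omega_i\},\qquad i=1,2.
\]
Define $u_j(Z)=u(X+\cF_{r_j}Z)-s$. By \eqref{eq:support}, the zero set of $u_j$ is $\supp\tilde\cM_j$. By (B1) and (B3), it converges to $\Gamma$ locally smoothly in $\{t<0\}$, with one sheet.

Choose a small spacetime box $B$ around a point of $\Gamma$, in which $\Gamma$ is a graph, and choose points $P_i\in B\cap W_i$. For large $j$, the zero set of $u_j$ in $B$ is also a graph. It cuts $B$ into two connected pieces, one containing $P_1$ and the other $P_2$. By \eqref{eq:both-signs}, $u_j$ is negative on one of the pieces. After passing to a subsequence and relabeling, $u_j(P_1)<0$ for all $j$.

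Every point of $W_1$ has a compact connected neighborhood in $W_1$ that contains $P_1$. For large $j$, the function $u_j$ has no zero on this neighborhood, so it is negative there. On the other hand, $u_j=s_j-s\ge0$ on $Y_j+\supp\check\cM_j$. Hence $Y+\supp\check\cM$ is disjoint from $W_1$.

\smallskip
Steps 2 and 3 give \eqref{eq:one-sided} with $\Omega=\Omega_2$. By Lemma \ref{lemm:one-sided}, $\Sigma$ is standard. This is a contradiction. \qed

\section{The first non-generic time}\label{sec:main}

We use the terminology of \cite{CCS23}.

\begin{definition}[Generic singularities]
A point of $\sing\cM$ belongs to $\sing_\gen\cM$ if some tangent flow there is a round sphere or cylinder with multiplicity one. The \emph{first non-generic time} is $T_\gen(\cM)=\inf\ft(\sing\cM\setminus\sing_\gen\cM)$.
\end{definition}

\begin{theorem}\label{theo:main}
Let $M\subset\RR^3$ be a closed embedded surface, with parallel surfaces $M_s$, $|s|<\delta$. For all but countably many $s$, there is a cyclic unit-regular integral Brakke flow $\cM$ with $\cM(0)=\cH^2\lfloor M_s$ for which one of the following holds:
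\begin{enumerate}
\item $\sing\cM=\sing_\gen\cM$, or
\item there is $\bx\in\RR^3$ such that every tangent flow to $\cM$ at $(\bx,T_\gen(\cM))$ has the form $k\cH^2\lfloor\sqrt{-t}\,\Sigma$ for $t<0$, with $k\ge2$, $\Sigma\in\cS$ and $\genus\Sigma\le\genus M$.
\end{enumerate}
In particular, this is true for arbitrarily small $C^\infty$ graphs over $M$.
\end{theorem}

\begin{remark}
Shrinkers in \cite{CCS23} have finitely many ends by convention. This holds for every $\Sigma\in\cS$ of finite genus \cite[Lemma A.2]{SuW20}, as a consequence of \cite{Wan16}. So Theorem \ref{theo:main} contains the main theorem of \cite{CCS23} as stated there. The ends play no role in the proof.
\end{remark}

We need the following known results, none of which concerns perturbations. The genus of a disconnected surface is the sum of the genera of its components.

\begin{proposition}[Known facts about flows of surfaces]\label{prop:known}
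Let $\cM$ be a flow defined for $t\geq0$.
\begin{enumerate}
\item[(a)] If $\cM$ is cyclic, $X\in\supp\cM$ and $\Theta_\cM(X)<2$, then every tangent flow at $X$ is an element of $\cS$ with multiplicity one.
\item[(b)] The points at which every tangent flow is a non-planar element of $\cS$ form a set of parabolic Hausdorff dimension at most $1$. In particular, their times form a null set.
\item[(c)] If the level set flow of a closed embedded surface $N$ is a smooth closed surface $N(t)$ at some time $t$, then $\genus N(t)\le\genus N$.
\item[(d)] Suppose that for almost every $t\in(0,T)$, $\cM(t)$ is the area measure of a smooth closed embedded surface of genus at most $g$. Then every tangent flow at a point $(\bx,T)\in\supp\cM$ is $k\Sigma$ for some integer $k\geq1$ and some $\Sigma\in\cS$ of genus at most $g$.
\item[(e)] A sequence in $\cS$ with uniformly bounded genus and area ratios has a subsequence converging locally smoothly, with multiplicity one, to an element of $\cS$.
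\end{enumerate}
\end{proposition}

Part (a) is \cite[Lemma 2.1]{CCMS24b}. It follows from Allard's theorem, since the cyclic condition excludes triple junctions. Part (b) is a case of White's stratification theorem \cite[Theorem 9]{Whi97}, and (c) follows from \cite[Theorem 1]{Whi95}.

Part (d) is Ilmanen's theorem \cite[Theorems 1 and 2, and \S4]{Ilm95}. He states it for flows that are smooth before time $T$. His proof works on a sequence of time slices chosen by averaging, so a null set of times can be avoided; this version is recorded in \cite[proof of Proposition 11.3]{CCMS24a}. Part (e) is \cite[Theorem 0.2]{CM12b}; see \cite[Proposition 3.4]{BW15} for a version with no assumption on the ends.

The next lemma serves only to obtain the word ``every'' in alternative (2).

\begin{lemma}[Constancy of the multiplicity]\label{lemm:multiplicity}
In the situation of Proposition \ref{prop:known}(d), all tangent flows at $X=(\bx,T)$ have the same multiplicity $k$.
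\end{lemma}

\begin{proof}
Let $\mu_r$ be the time $-1$ slice of $\cF_{1/r}(\cM-X)$. By the area bounds, these measures lie in a compact metrizable set of Radon measures. Fix a metric $D$ on it. The set $\cT$ of tangent flows at $X$ is the set of limit points of $\mu_r$ as $r\to0$. So $\cT$ is compact and $D(\mu_r,\cT)\to0$.

Let $\cT_k\subset\cT$ consist of the tangent flows of multiplicity $k$. The $\cT_k$ are disjoint, and by Proposition \ref{prop:known}(e) they are closed. By the area bounds, only finitely many are non-empty. They are therefore a positive distance apart.

Convergence to a tangent flow is locally uniform in $t<0$. Indeed, for $0\leq f\in C^2_c(\RR^3)$, Brakke's inequality shows that the integrals of $f$ over the rescaled flows become monotone in $t$ after subtracting a fixed linear function, and their limit is continuous in $t<0$. Since tangent flows are self-similar, it follows that
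\[
\sup_{1\le c\le2}D(\mu_r,\mu_{cr})\to0\qquad\text{as }r\to0.
\]
So for small $r$, the measure $\mu_r$ cannot pass from a small neighborhood of one $\cT_k$ to a small neighborhood of another. Hence only one $\cT_k$ is non-empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
We use the notation of Section \ref{subsec:setup}. By Theorem \ref{theo:countable}, the set $I\setminus u(\cE)$ contains all but countably many $s\in(-\delta,\delta)$. Fix such an $s$ and put $\cM=\cM_s$. Then $\supp\cM$ contains no exceptional point.

Let $X\in\sing\cM$ have density less than $2$. By Proposition \ref{prop:known}(a) and unit-regularity, every tangent flow at $X$ is a non-planar element of $\cS$ with multiplicity one. Since $X\notin\cE$, one of them is standard, so $X\in\sing_\gen\cM$. Conversely, regular points and generic singular points have density less than $2$. Thus
\begin{equation}\label{eq:non-generic}
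\sing\cM\setminus\sing_\gen\cM=\{X:\Theta_\cM(X)\ge2\}.
\end{equation}
If this set is empty, then (1) holds. Suppose that it is not.

The set \eqref{eq:non-generic} is bounded, and it is closed in $\{t>0\}$ by upper semicontinuity. It stays away from $\{t=0\}$, because $M_s$ is smooth and so $\Theta_\cM(\bx,t)\le\Theta_\cM((\bx,t),\sqrt t)<2$ for all $\bx$ and all small $t$. It is therefore compact, and contains a point $X=(\bx,T)$ with $T=T_\gen(\cM)>0$.

Every singular point before time $T$ has density less than $2$, so its tangent flows are non-planar elements of $\cS$. By Proposition \ref{prop:known}(b), there is no singular point at almost every time $t\in(0,T)$. At such a time, \eqref{eq:support} shows that $\cM(t)$ is the area measure of the smooth closed embedded surface $\{u(\cdot,t)=s\}$. This surface is the level set flow of $M_s$, so its genus is at most $\genus M$ by Proposition \ref{prop:known}(c).

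By Proposition \ref{prop:known}(d) and Lemma \ref{lemm:multiplicity}, there is one integer $k\geq1$ such that every tangent flow at $X$ is $k\Sigma$ for some $\Sigma\in\cS$ with $\genus\Sigma\le\genus M$. If $k=1$, then each such $\Sigma$ has $F(\Sigma)=\Theta_\cM(X)\ge2$ and so is non-standard. That would make $X$ exceptional. Hence $k\ge2$, and (2) holds.
\end{proof}

\begin{thebibliography}{CCMS24a}

\bibitem[BK23]{BK23} R.~H. Bamler and B.~Kleiner, \emph{On the multiplicity one conjecture for mean curvature flows of surfaces}, arXiv:2312.02106.

\bibitem[BW15]{BW15} J.~Bernstein and L.~Wang, \emph{A remark on a uniqueness property of high multiplicity tangent flows in dimension three}, Int. Math. Res. Not. (2015); arXiv:1402.6687.

\bibitem[BW17]{BW17} J.~Bernstein and L.~Wang, \emph{A topological property of asymptotically conical self-shrinkers of small entropy}, Duke Math. J. \textbf{166} (2017), 403--435.

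\bibitem[Bra78]{Bra78} K.~Brakke, \emph{The motion of a surface by its mean curvature}, Princeton University Press, 1978.

\bibitem[Bre16]{Bre16} S.~Brendle, \emph{Embedded self-similar shrinkers of genus $0$}, Ann. of Math. \textbf{183} (2016), 715--728.

\bibitem[CGG91]{CGG91} Y.-G. Chen, Y.~Giga, and S.~Goto, \emph{Uniqueness and existence of viscosity solutions of generalized mean curvature flow equations}, J. Differential Geom. \textbf{33} (1991), 749--786.

\bibitem[CCMS24a]{CCMS24a} O.~Chodosh, K.~Choi, C.~Mantoulidis, and F.~Schulze, \emph{Mean curvature flow with generic initial data}, Invent. Math. \textbf{237} (2024); arXiv:2003.14344.

\bibitem[CCMS24b]{CCMS24b} O.~Chodosh, K.~Choi, C.~Mantoulidis, and F.~Schulze, \emph{Mean curvature flow with generic low-entropy initial data}, Duke Math. J. \textbf{173} (2024); arXiv:2102.11978.

\bibitem[CCMS24c]{CCMS24c} O.~Chodosh, K.~Choi, C.~Mantoulidis, and F.~Schulze, \emph{Revisiting generic mean curvature flow in $\RR^3$}, arXiv:2409.01463.

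\bibitem[CCS23]{CCS23} O.~Chodosh, K.~Choi, and F.~Schulze, \emph{Mean curvature flow with generic initial data II}, arXiv:2302.08409.

\bibitem[CMS23]{CMS23} O.~Chodosh, C.~Mantoulidis, and F.~Schulze, \emph{Mean curvature flow with generic low-entropy initial data II}, arXiv:2309.03856.

\bibitem[CHH22]{CHH22} K.~Choi, R.~Haslhofer, and O.~Hershkovits, \emph{Ancient low-entropy flows, mean-convex neighborhoods, and uniqueness}, Acta Math. \textbf{228} (2022), 217--301.

\bibitem[CIM15]{CIM15} T.~H. Colding, T.~Ilmanen, and W.~P. Minicozzi II, \emph{Rigidity of generic singularities of mean curvature flow}, Publ. Math. IH\'ES \textbf{121} (2015), 363--382.

\bibitem[CM12a]{CM12a} T.~H. Colding and W.~P. Minicozzi II, \emph{Generic mean curvature flow I; generic singularities}, Ann. of Math. \textbf{175} (2012), 755--833.

\bibitem[CM12b]{CM12b} T.~H. Colding and W.~P. Minicozzi II, \emph{Smooth compactness of self-shrinkers}, Comment. Math. Helv. \textbf{87} (2012); arXiv:0907.2594.

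\bibitem[DHS26]{DHS26} J.~M. Daniels-Holgate, O.~Hershkovits, and G.~Sz\'ekelyhidi, \emph{Generic mean curvature flow has finitely many singularities}, arXiv:2610.12763.

\bibitem[ES91]{ES91} L.~C. Evans and J.~Spruck, \emph{Motion of level sets by mean curvature. I}, J. Differential Geom. \textbf{33} (1991), 635--681.

\bibitem[FRS20]{FRS20} A.~Figalli, X.~Ros-Oton, and J.~Serra, \emph{Generic regularity of free boundaries for the obstacle problem}, Publ. Math. IH\'ES \textbf{132} (2020), 181--292.

\bibitem[HW20]{HW20} O.~Hershkovits and B.~White, \emph{Nonfattening of mean curvature flow at singularities of mean convex type}, Comm. Pure Appl. Math. \textbf{73} (2020); arXiv:1704.00431.

\bibitem[Hui90]{Hui90} G.~Huisken, \emph{Asymptotic behavior for singularities of the mean curvature flow}, J. Differential Geom. \textbf{31} (1990), 285--299.

\bibitem[Ilm94]{Ilm94} T.~Ilmanen, \emph{Elliptic regularization and partial regularity for motion by mean curvature}, Mem. Amer. Math. Soc. \textbf{108} (1994), no.~520.

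\bibitem[Ilm95]{Ilm95} T.~Ilmanen, \emph{Singularities of mean curvature flow of surfaces}, preprint, 1995; arXiv:2601.21133.

\bibitem[Ilm03]{Ilm03} T.~Ilmanen, \emph{Problems in mean curvature flow}, problem list, 2003.

\bibitem[ScW20]{ScW20} F.~Schulze and B.~White, \emph{A local regularity theorem for mean curvature flow with triple edges}, J. Reine Angew. Math. \textbf{758} (2020), 281--305.

\bibitem[SoW89]{SoW89} B.~Solomon and B.~White, \emph{A strong maximum principle for varifolds that are stationary with respect to even parametric elliptic functionals}, Indiana Univ. Math. J. \textbf{38} (1989), 683--691.

\bibitem[SuW20]{SuW20} A.~Sun and Z.~Wang, \emph{Compactness of self-shrinkers in $\RR^3$ with fixed genus}, Adv. Math. \textbf{367} (2020); arXiv:1811.05387.

\bibitem[Sz\'e26]{Sze26} G.~Sz\'ekelyhidi, \emph{Nondegenerate neck pinches along the mean curvature flow}, arXiv:2603.11022.

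\bibitem[Wan16]{Wan16} L.~Wang, \emph{Asymptotic behavior of two-dimensional self-shrinkers}, arXiv:1610.04904.

\bibitem[Whi95]{Whi95} B.~White, \emph{The topology of hypersurfaces moving by mean curvature}, Comm. Anal. Geom. \textbf{3} (1995), 317--333.

\bibitem[Whi97]{Whi97} B.~White, \emph{Stratification of minimal surfaces, mean curvature flows, and harmonic maps}, J. Reine Angew. Math. \textbf{488} (1997), 1--35.

\bibitem[Whi05]{Whi05} B.~White, \emph{A local regularity theorem for mean curvature flow}, Ann. of Math. \textbf{161} (2005), 1487--1519.

\bibitem[Whi09]{Whi09} B.~White, \emph{Currents and flat chains associated to varifolds, with an application to mean curvature flow}, Duke Math. J. \textbf{148} (2009), 41--62.

\end{thebibliography}

\end{document}
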